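\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\gr}{\mathrm{gr}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Affine extensions of $\SL_2$ from a monomial valuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hed\'en constructed two families of normal affine $\G_a$-threefolds which extend the principal $\G_a$-bundle $\SL_2\to\A^2_*$ across the origin and have prescribed graded algebras. We give one short proof for both families. In each case the coordinate ring consists of the regular functions on $\SL_2$ on which a monomial valuation is nonnegative. As a complement, we show that the members of the second family, like those of the first, are determined by their graded algebras.
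\end{abstract}

\maketitle

\section{Introduction}

The quotient morphism of a complex normal affine threefold with a nontrivial $\G_a$-action is a principal bundle over a dense open subset of a surface. Hed\'en \cite{He} began the study of the case where this subset misses a single smooth point. The model is the bundle
$$
\pi\colon\SL_2\to\A^2_*=\A^2\setminus\{0\},\qquad \begin{pmatrix}x&u\\y&v\end{pmatrix}\mapsto(x,y),
$$
where $\G_a$ acts on the right through the upper triangular unipotent matrices. We write
$$
R=\C[x,y],\qquad A=\cO(\SL_2)=R[u,v]/\langle xv-yu-1\rangle .
$$
The action corresponds to the locally nilpotent derivation $D=x\partial_u+y\partial_v$ of $A$.

\begin{definition}[\cite{He}]
An \emph{affine extension} of $\SL_2$ is a normal affine $\G_a$-variety $\hat P=\Spec(B)$, equipped with a morphism $\hat\pi\colon\hat P\to\A^2$ and an equivariant open embedding $\iota\colon\SL_2\hookrightarrow\hat P$, such that $\hat\pi\iota=\pi$ and $\iota(\SL_2)=\hat\pi^{-1}(\A^2_*)$.
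\end{definition}

We identify $B$ with a subalgebra of $A$ by means of $\iota^*$, and uniqueness of an extension means uniqueness of this subalgebra. For any $R$-subalgebra $B\subset A$ and any $\nu\geq0$, put
$$
B_{\leq\nu}=B\cap\ker D^{\nu+1},\qquad \fm_\nu(B)=D^\nu(B_{\leq\nu}).
$$
The $\fm_\nu(B)$ are ideals of $R$. For an extension we also write $\fm_\nu(\hat P)$. The main theorem of \cite{He} realizes two families of such sequences of ideals.

\begin{theorem}[{\cite[Theorem 4]{He}}]\label{thm:main}
Let $n,p,q$ be positive integers with $\gcd(p,q)=1$.\\
$(1)$ Exactly one affine extension $\hat P_n$ of $\SL_2$ has $\fm_\nu(\hat P_n)=\langle x,y\rangle^{(n+2)\nu}$ for all $\nu$.\\
$(2)$ Some affine extension $\hat P(p,q)$ of $\SL_2$ has, for all $\nu$,
$$
\fm_\nu(\hat P(p,q))=\bigoplus_{p\alpha+q\beta\geq(p+q)\nu}\C x^\alpha y^\beta .
$$
\end{theorem}

The two parts are proved in \cite{He} by different constructions. For (1), the fibers of $\SL_2\to\PP^1$ are enlarged to planes. The global functions on the resulting threefold are computed in charts, and the map which they define to $\A^{n+5}$ is shown to contract a curve. For (2), the fibers of a $\G_m$-fibration are enlarged, and $B$ turns out to be the nonnegative part of a grading of $A$.

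We start from this last description and observe that a valuation can replace the grading. Both families then become cases of one construction. Given positive integers $p,q$, let $I_k\subset R$ be the ideal spanned by the monomials $x^\alpha y^\beta$ with $p\alpha+q\beta\geq k$.

\begin{theorem}\label{thm:general}
Let $p,q,r$ be positive integers with $r\geq p+q$. Then $\SL_2$ has an affine extension $\hat P$ with $\fm_\nu(\hat P)=I_{r\nu}$ for all $\nu$. If $p=q=1$, it has only one.
\end{theorem}

Part (1) of Theorem~\ref{thm:main} is the case $p=q=1$, $r=n+2$, and part (2) is the case $r=p+q$. Section~\ref{sec:graded} contains a pigeonhole lemma, which gives both finite generation and uniqueness. In section~\ref{sec:families} we write down the algebra $B$ and finish the proof. Only basic commutative algebra is used, and no result of the papers cited here is assumed.

The uniqueness criterion of \cite{He} requires the graded algebra of $B$ to be generated in degree one, which already fails for $\hat P(2,1)$. In section~\ref{sec:unique}, which is not needed for Theorems~\ref{thm:main} and~\ref{thm:general}, we show that uniqueness holds in the second family nevertheless.

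\begin{theorem}\label{thm:unique}
The extension in Theorem~$\ref{thm:general}$ is unique whenever $r=ap+bq$ with positive integers $a,b$. In particular, $\hat P(p,q)$ is determined by its ideals.
\end{theorem}

Some further earlier work should be mentioned. The varieties $\hat P_n$ are among the affine $\SL_2$-embeddings classified by Popov \cite{Po}. Batyrev and Haddad \cite{BH} present these embeddings as quotients of hypersurfaces, and for the first family our weights are the exponents of their auxiliary coordinate (Remark~\ref{rem:compare}). Dubouloz, Hed\'en and Kishimoto construct and classify extensions by means of $\A^1$-bundles over blowups in \cite{DHK1}, and by means of Rees algebras in \cite{DHK2}. Lifting generators by subtracting leading terms, as we do in Lemma~\ref{lem:gen}, is a standard device. Its use to obtain uniqueness from the degree one part is taken from \cite[Section 4]{He}.

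\section{The graded algebra of an affine extension}\label{sec:graded}

The affine extensions of $\SL_2$ correspond to the $R$-subalgebras $B\subset A$ such that
\begin{equation}\label{eq:ext}
\begin{gathered}
B\text{ is finitely generated and normal},\\
D(B)\subset B,\qquad B_x=A_x,\qquad B_y=A_y.
\end{gathered}
\end{equation}
Indeed, $D(B)\subset B$ says that the action extends. The open sets $x\neq0$ and $y\neq0$ cover $\SL_2$, so the two equalities say that $\SL_2$ maps isomorphically onto $\hat\pi^{-1}(\A^2_*)$.

We compute in the coordinate $t=u/x$, for which
$$
A\subset A_x=\C[x^{\pm1},y,t],\qquad u=xt,\qquad v=yt+x^{-1},\qquad D=\partial/\partial t.
$$
The kernel of $D$ on $A$ thus lies in $R_x$. Using $v/y$ in place of $t$ shows that it lies in $R_y$ as well, so it equals $R_x\cap R_y=R$.

Degrees and leading terms will always refer to $t$. For an $R$-subalgebra $B\subset A$, the module $B_{\leq\nu}$ consists of the elements of degree at most $\nu$, and $\fm_\nu(B)\subset R$ is the ideal of their coefficients of $t^\nu$. Hence $B_{\leq\nu}/B_{\leq\nu-1}\simeq\fm_\nu(B)$, where $B_{\leq-1}=0$, and the associated graded algebra is $\gr_D(B)=\bigoplus_\nu\fm_\nu(B)t^\nu$. Two elements of $A$ with the same derivative differ by an element of $R\subset B$, so
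\begin{equation}\label{eq:degone}
B_{\leq1}=\{f\in A\,;\,Df\in\fm_1(B)\}.
\end{equation}

\begin{lemma}\label{lem:gen}
Let $p,q,r$ be positive integers, and let $B\subset A$ be an $R$-subalgebra with $\fm_\nu(B)=I_{r\nu}$ for all $\nu$. Then $B$ is generated as an $R$-algebra by $B_{\leq p+q-1}$, and it is finitely generated.
\end{lemma}

\begin{proof}
Since $x^r\in I_{rp}$ and $y^r\in I_{rq}$, there are $F,G\in B$ with leading terms $x^rt^p$ and $y^rt^q$. Let $\nu\geq p+q$. If $p\alpha+q\beta\geq r\nu$, then $\alpha\geq r$ or $\beta\geq r$, and therefore
$$
I_{r\nu}\subset x^rI_{r(\nu-p)}+y^rI_{r(\nu-q)}.
$$
Thus every element of $B_{\leq\nu}$ has the same coefficient of $t^\nu$ as some element of $FB_{\leq\nu-p}+GB_{\leq\nu-q}$. In other words,
\begin{equation}\label{eq:rec}
B_{\leq\nu}=FB_{\leq\nu-p}+GB_{\leq\nu-q}+B_{\leq\nu-1}\qquad(\nu\geq p+q).
\end{equation}
As $F,G\in B_{\leq p+q-1}$, the first claim follows by induction on $\nu$. Each $B_{\leq\nu}$ is a finitely generated $R$-module, because the successive quotients of its filtration are ideals of $R$. This gives the second claim.
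\end{proof}

\section{The two families of $\SL_2$-extensions}\label{sec:families}

Fix positive integers $p,q,r$ with $r\geq p+q$, and give $x,y,t$ the weights $p,q,-r$. For $f\in\C[x^{\pm1},y,t]$, let $w(f)$ be the least weight of a monomial of $f$, with $w(0)=\infty$. Lowest weight components multiply, so $w$ extends to a valuation of $\C(x,y,t)$. We define the $R$-algebra
$$
B=\{f\in A\,;\,w(f)\geq0\}.
$$
The hypothesis on $r$ enters through the second of the formulas
\begin{equation}\label{eq:uv}
w(u)=p-r,\qquad w(v)=\min(q-r,-p)=q-r.
\end{equation}

\begin{proposition}\label{prop:ideals}
We have $\fm_\nu(B)=I_{r\nu}$ for all $\nu$.
\end{proposition}

\begin{proof}
A monomial $x^\alpha y^\beta t^\nu$ of an element of $B$ satisfies $p\alpha+q\beta\geq r\nu$, so $\fm_\nu(B)\subset I_{r\nu}$.

Conversely, let $x^\alpha y^\beta\in I_{r\nu}$. Then $\alpha+\beta\geq\nu$ because $p,q\leq r$, so we can write $\nu=i+j$ with $0\leq i\leq\alpha$ and $0\leq j\leq\beta$. The element
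$$
f=x^{\alpha-i}y^{\beta-j}u^iv^j\in A
$$
has leading term $x^\alpha y^\beta t^\nu$. By \eqref{eq:uv} we have $w(f)=p\alpha+q\beta-r\nu\geq0$, so $f\in B$ and $x^\alpha y^\beta\in\fm_\nu(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:general}$, and hence of Theorem~$\ref{thm:main}$]
The algebra $B$ has the required ideals by Proposition~\ref{prop:ideals}, and we check \eqref{eq:ext}. It is finitely generated by Lemma~\ref{lem:gen}. It is normal, being the intersection of the normal ring $A$ with the valuation ring of $w$. It is stable under $D=\partial/\partial t$, since $w(Df)\geq w(f)+r$. Finally, $w(x)$ and $w(y)$ are positive, so every $f\in A$ satisfies $x^Nf,\,y^Nf\in B$ for large $N$. Hence $B_x=A_x$ and $B_y=A_y$.

If $p=q=1$, then Lemma~\ref{lem:gen} and \eqref{eq:degone} show that the algebra of any extension with these ideals is generated over $R$ by $\{f\in A\,;\,Df\in I_r\}$. It is therefore unique.
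\end{proof}

\begin{remark}\label{rem:compare}
We recover the same varieties as \cite{He}. If $r=p+q$, both terms of $v$ have weight $-p$. The weights then define a grading of $A$, and $B$ is its nonnegative part, as in \cite[Section 6]{He}. For the first family the identification follows from uniqueness, and \eqref{eq:degone} gives explicitly
$$
\cO(\hat P_n)=R\big[\langle x,y\rangle^{n+1}u,\ \langle x,y\rangle^{n+1}v\big].
$$
This is Popov's embedding of height $1/(n+1)$ and degree $1$. In \cite[Section 1]{BH} it appears as a $\G_m$-quotient of the hypersurface $X_0^n=X_1X_4-X_2X_3$, with
$$
(x,y,u,v)=(X_0X_1,\ X_0X_2,\ X_0^{-n-1}X_3,\ X_0^{-n-1}X_4).
$$
The exponents of $X_0$ are the values of $w$ on $x,y,u,v$.
\end{remark}

\section{Uniqueness in the second family}\label{sec:unique}

\begin{proof}[Proof of Theorem~$\ref{thm:unique}$]
Let $w$ and $B$ be as in section~\ref{sec:families}, and let $C\subset A$ be any $R$-subalgebra with $\fm_\nu(C)=I_{r\nu}$ for all $\nu$. It suffices to show that $C\subset B$. Since the ideals agree, $C_{\leq\nu}=B_{\leq\nu}$ then follows by induction on $\nu$.

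For real $\epsilon\geq0$, consider the inequalities
\begin{equation}\label{eq:slope}
w(m)\geq-\epsilon(\nu-\deg m),
\end{equation}
where $\nu\geq0$ and $m$ runs through the monomials of the elements $f\in C_{\leq\nu}$. Those with $\deg m=\nu$ hold for every $\epsilon$, because $\fm_\nu(C)=I_{r\nu}$. The condition on $(f,\nu)$ is preserved by taking $R$-linear combinations, by increasing $\nu$, and by forming products $(fg,\nu+\mu)$. By \eqref{eq:rec}, it is thus enough to test it on $R$-module generators of the $C_{\leq\nu}$ with $\nu<p+q$. This leaves finitely many inequalities, so there is a least $\epsilon\geq0$ for which all of them hold.

If $\epsilon=0$, then $C\subset B$. Suppose that $\epsilon>0$. By minimality, equality holds in \eqref{eq:slope} in some instance with $\deg m<\nu$.

For $f\in C_{\leq\nu}$, let $\phi_\nu(f)$ be the sum of the terms of $f$ for which \eqref{eq:slope} is an equality. In the grading of $A_x$ by $w-\epsilon\deg$, this is the component of $f$ in level $-\epsilon\nu$, and $f$ has no lower component. Hence $\phi_{\nu+\mu}(fg)=\phi_\nu(f)\phi_\mu(g)$ for $g\in C_{\leq\mu}$. Also $\phi_\nu(C_{\leq\nu-1})=0$, since $\epsilon>0$. The $\phi_\nu$ therefore induce a $\C$-algebra homomorphism
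$$
\phi\colon\gr_D(C)=\bigoplus_\nu I_{r\nu}t^\nu\to\C[x^{\pm1},y,t],
$$
and $\phi(x)=\phi(y)=0$. We compute $\phi$ on a monomial $m=x^\alpha y^\beta t^\nu$ of $\gr_D(C)$.

If $w(m)>0$, then $\alpha>0$ or $\beta>0$, so a large power of $m$ is divisible in $\gr_D(C)$ by $x$ or by $y$. As $\phi$ takes values in a domain, $\phi(m)=0$.

If $w(m)=0$, we use the monomial $\theta=x^ay^bt=x^{a-1}y^bu$ of weight zero. It lies in $C_{\leq1}$ by \eqref{eq:degone}, so $\phi(\theta)=\theta$. Since $a,b\geq1$, the monomial $m$ divides some power $\theta^N$ in $\gr_D(C)$. Hence $\phi(m)$ divides $\theta^N$ in $\C[x^{\pm1},y,t]$, and so has only one term. By the definition of $\phi_\nu$, one of its terms is $m$. Thus $\phi(m)=m$.

It follows that $\phi_\nu(f)$ never has a term of degree less than $\nu$. This contradicts the instance of equality found above.
\end{proof}

\end{document}
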